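\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\rD{\mathrm{D}}
\newcommand\rH{\mathrm{H}}
\newcommand\cT{\mathcal{T}}
\newcommand\scF{\mathscr{F}}
\newcommand\scS{\mathscr{S}}
\newcommand\oF{\overline{\mathcal{F}}}
\newcommand\oX{\overline{X}}
\newcommand\DB{\mathrm{DB}}
\newcommand\CH{\mathrm{CH}}
\newcommand\clB{\mathrm{cl}_{\mathrm{B}}}
\newcommand\clD{\mathrm{cl}_{\mathrm{DB}}}

\begin{document}

\title[A short proof of GFC in DB cohomology]{A short proof of the generalized Franchetta conjecture in Deligne-Beilinson cohomology}
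\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhang proved that O'Grady's generalized Franchetta conjecture (GFC) for polarized K3 surfaces holds in Deligne-Beilinson (DB) cohomology, starting from the Betti version due to Bergeron and Li. We give a short proof with the same starting point. It takes place on the universal K3 surface itself, and the passage from Betti to DB cohomology uses no stacks, automorphic forms or enumerative geometry. The one global vanishing result it needs comes down to the fact that pairwise incident lines which are not coplanar have a common point.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Beauville and Voisin \cite{BV04}, a complex projective K3 surface $S$ carries a zero-cycle class $c_S$ of degree one such that $c_2(T_S)=24c_S$ and all products of two divisors are multiples of $c_S$. O'Grady \cite{OG13} asked whether, up to a scalar, this is the only zero-cycle class defined over the whole moduli space. Fix $g>2$ and let
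$$\pi:\scS_g^\circ\to\scF_g^\circ$$
be the universal family over the moduli space of primitively polarized K3 surfaces of genus $g$ without nontrivial automorphisms. It is a smooth projective morphism of smooth quasi-projective varieties. All Chow groups below have rational coefficients.

\begin{conjecture}[Generalized Franchetta conjecture]
Every $\alpha\in\CH^2(\scS_g^\circ)$ agrees, over a dense open subset of $\scF_g^\circ$, with a rational multiple of $c_2(\cT_\pi)$, where $\cT_\pi$ is the relative tangent bundle.
\end{conjecture}

Projective models give the conjecture in a number of small genera \cite{PSY17,FL23}, and Lu \cite{Lu26} has recently proved it whenever $\scS_g^\circ$ is rationally connected. For arbitrary $g$, Bergeron and Li established its counterpart for the Betti cycle class $\clB$.

\begin{theorem}[{\cite[Theorem 1.2.1]{BL19}}]\label{betti}
Given $\alpha\in\CH^2(\scS_g^\circ)$, there are $m\in\QQ$ and a dense open subset $B\subseteq\scF_g^\circ$ such that $\clB(\alpha-mc_2(\cT_\pi))$ restricts to zero on $\pi^{-1}(B)$.
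\end{theorem}

The map $\clB$ factors through the finer cycle class map $\clD$ with values in DB cohomology, which also records Abel-Jacobi invariants. Our purpose is to give a simpler proof of the following theorem of Li and Zhang \cite{LZ22}.

\begin{theorem}\label{mainthm}
Given $\alpha\in\CH^2(\scS_g^\circ)$, there are $m\in\QQ$ and a dense open subset $W\subseteq\scF_g^\circ$ such that
$$\clD(\alpha-mc_2(\cT_\pi))\in\rH^4_{\DB}(\scS_g^\circ,\QQ(2))$$
restricts to zero on $\pi^{-1}(W)$.
\end{theorem}

As in \cite{LZ22}, we take Theorem \ref{betti}, whose proof is automorphic, as known. The problem is then to control the Abel-Jacobi invariant, which lies in a quotient of $\rH^3$ of the total space. Li and Zhang show that all of $\rH^3$ vanishes for an auxiliary stack of oriented K3 surfaces. For this they develop DB cohomology for stacks, classify the binodal and cuspidal loci, intersect these loci with test surfaces, and apply the automorphic vanishing theorems of \cite{BL19}. The shortest earlier route that we know is implicit in \cite{Lu26}: Lemmas 2.1 and 3.1 there, together with Theorem \ref{betti}, also yield Theorem \ref{mainthm}. Lu extends the cycle to a compactification and proves that $\mathrm{Gr}^W_3\rH^3(\scS_g^\circ,\QQ)=0$. That proof uses level structures, weights on the cohomology of a variation of Hodge structure, and again automorphic vanishing in degrees $1$ and $3$ \cite[Proposition 6.2.1]{BL19}.

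We also extend the cycle to a compactification, but we use none of these vanishing results. There are three steps. First, the part of $\rH^3$ that comes from the base need not be computed at all: by the projection formula, it contributes only algebraic cycles on the base, and these disappear on an open subset. Second, the remaining part lies in the group cohomology $\rH^1(\Gamma,V)$ of the monodromy group acting on primitive cohomology. This follows from the local invariant cycle theorem and requires no description of the boundary of $\scF_g^\circ$. Third, $\rH^1(\Gamma,V)=0$ by linear algebra with the involutions in $\Gamma$.

\subsection*{Organization of the paper}
Section \ref{Sec2} collects the classical Hodge theory that we use. In Section \ref{Sec3} we recall the period map and prove that $\rH^1(\Gamma,V)=0$. Section \ref{Sec4} contains the other two steps and the proof of Theorem \ref{mainthm}.

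\section{Preliminary: cycle classes and invariant cycles}\label{Sec2}

In this section, $X$ denotes any smooth quasi-projective complex variety.

\subsection{DB cohomology}
We need only the following formal properties (see \cite[\S\S2, 3, 7]{EV88}, \cite[\S1]{Ja88} and \cite{Bl86}).
\begin{enumerate}
\item[(D1)] The groups $\rH^q_{\DB}(X,\QQ(p))$ form a bigraded ring, contravariant in $X$. Proper morphisms induce push-forward maps, which satisfy the projection formula.
\item[(D2)] The map $\clD:\CH^p(X)\to\rH^{2p}_{\DB}(X,\QQ(p))$ lifts $\clB$ and commutes with products, pull-backs and proper push-forwards.
\item[(D3)] There is an exact sequence, compatible with pull-backs,
$$\rH^{2p-1}(X,\CC)\xrightarrow{\ \partial\ }\rH^{2p}_{\DB}(X,\QQ(p))\longrightarrow\rH^{2p}(X,\QQ(p)),$$
and $\partial(\clB(z)\cup y)=\clD(z)\cdot\partial y$ for every cycle class $z$ and every class $y$ of odd degree.
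\end{enumerate}
The last formula is read off from the definition of the product in \cite[\S3]{EV88}.

\subsection{Extending cycles and cohomology classes}
The next lemma is well known; it appears in this form as \cite[Lemma 2.1]{Lu26}. We include the usual proof.

\begin{lemma}\label{extend}
Let $\oX$ be a smooth projective compactification of $X$ with simple normal crossing boundary. Every $\xi\in\CH^2(X)$ with $\clB(\xi)=0$ extends to a class $\bar\xi\in\CH^2(\oX)$ with $\clB(\bar\xi)=0$.
\end{lemma}

\begin{proof}
Let $\iota_i:Z_i\hookrightarrow\oX$ be the boundary components and let $\xi'$ be any extension of $\xi$. By \cite[Corollaire 8.2.8]{De74}, the sequence
$$\bigoplus_i\rH^2(Z_i,\QQ(1))\xrightarrow{\ \sum\iota_{i*}\ }\rH^4(\oX,\QQ(2))\longrightarrow\rH^4(X,\QQ(2))$$
is exact, so $\clB(\xi')$ comes from the first term. Polarizable Hodge structures are semisimple, so it comes from Hodge classes on the $Z_i$. By the Lefschetz $(1,1)$-theorem these are the classes of some $z_i\in\CH^1(Z_i)$. Take $\bar\xi=\xi'-\sum\iota_{i*}z_i$.
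\end{proof}

We shall also use the local invariant cycle theorem.

\begin{theorem}[{\cite{Cl77}; see also \cite[Chapter 11]{PS08}}]\label{invcycle}
Let $Y\to\Delta$ be a projective morphism from a complex manifold onto a disc, smooth over $\Delta\setminus\{0\}$. For $t\neq0$, every monodromy invariant class in $\rH^k(Y_t,\QQ)$ is the restriction of a class in $\rH^k(Y,\QQ)$.
\end{theorem}

\section{Monodromy group of polarized K3 surfaces}\label{Sec3}

In this section, we introduce the group $\Gamma$ and compute its first cohomology.

\subsection{The period map}
Write the K3 lattice as
$$\Lambda=U\oplus M,\qquad M=U^{\oplus2}\oplus E_8(-1)^{\oplus2},$$
with standard bases $e_1,f_1$ of the first hyperbolic plane $U$ and $e_2,f_2,e_3,f_3$ of the other two. Put $h=e_1+(g-1)f_1$ and $w_0=e_1-(g-1)f_1$. The space
$$V=h^\perp\otimes\QQ=\QQ w_0\oplus M_\QQ$$
has signature $(2,19)$. Let $\rD$ be one of the two components of
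$$\{[\omega]\in\PP(V_\CC)\mid(\omega,\omega)=0,\ (\omega,\bar\omega)>0\};$$
it is a contractible complex manifold. Let $\Gamma$ be the group of isometries of $\Lambda$ that fix $h$ and preserve $\rD$. It acts faithfully on $V$. The global Torelli theorem and the theorems of Baily-Borel and Borel give the following.

\begin{theorem}[{see \cite[Chapters 6 and 7]{Huy16}}]\label{torelli}
The quotient $\Gamma\backslash\rD$ is Zariski open in a projective variety $\oF_g$, and the period map embeds $\scF_g^\circ$ as a Zariski open subset of $\Gamma\backslash\rD$. The stabilizer in $\Gamma$ of a period point of a polarized K3 surface $(S,L)$ is isomorphic to $\mathrm{Aut}(S,L)$.
\end{theorem}

\subsection{Stabilizers of planes}
For $e,a\in V$ with $(e,e)=(e,a)=0$, the Eichler transvection
$$t_{e,a}(v)=v+(v,e)a-\Big((v,a)+\tfrac12(a,a)(v,e)\Big)e$$
is an isometry of $\Lambda_\QQ$ with inverse $t_{e,-a}$. It fixes every vector orthogonal to $e$ and $a$. It preserves $\rD$, since the path $t_{e,sa}$, $0\le s\le1$, joins it to the identity. Hence $t_{e,a}\in\Gamma$ if $e,a\in\Lambda$, and in general $t_{e,na}\in\Gamma$ for all sufficiently divisible integers $n$.

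\begin{lemma}\label{plane}
Let $P\subseteq V$ be a two-dimensional subspace containing a vector of the orbit $\Gamma w_0$, and let $\Gamma_P\subseteq\Gamma$ be its pointwise stabilizer. If $v\in V$ satisfies $\gamma v-v\in P$ for all $\gamma\in\Gamma_P$, then $v\in P$.
\end{lemma}

\begin{proof}
We may assume $P=\langle w_0,z\rangle$ with $z\in M_\QQ$. The orthogonal complement of $P$ in $V$ is then $P^\perp=z^\perp\cap M_\QQ$, and its radical lies in $\QQ z$. Each of the isotropic planes $\langle e_2,e_3\rangle$ and $\langle f_2,f_3\rangle$ contains a nonzero vector of $P^\perp$, and at most one of these two vectors lies in $\QQ z$. So $P^\perp$ has an isotropic vector outside its radical, and there is an orthogonal decomposition
$$P^\perp=\langle e,f\rangle\oplus N,\qquad (e,e)=(f,f)=0,\quad (e,f)=1.$$
For $a\in N$ and $n$ sufficiently divisible we have $t_{e,na}\in\Gamma_P$. Therefore
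$$0=(v-t_{e,na}v,\,f)=n(v,a)+\tfrac12n^2(a,a)(v,e).$$
Both coefficients of this polynomial in $n$ must vanish. As $\dim N=17$, some $a\in N$ is not isotropic, so $v$ is orthogonal to $N$ and to $e$. By symmetry it is orthogonal to $f$. Thus $v\in(P^\perp)^\perp=P$.
\end{proof}

\subsection{Vanishing of the first cohomology group}
The following statement is a special case of general theorems on lattices of higher rank (see \cite[Chapter IX]{Ma91}). We prove it directly, by a variant of the familiar trick that a central element acting as $-1$ kills cohomology.

\begin{proposition}\label{H1}
$\rH^1(\Gamma,V)=0$.
\end{proposition}

\begin{proof}
A cocycle $c:\Gamma\to V$ defines an affine action $\gamma*x=\gamma x+c(\gamma)$ on $V$. It suffices to find a fixed point $p$, for then $c(\gamma)=p-\gamma p$.

\emph{A family of lines.} The involution $\mathrm{id}_U\oplus(-\mathrm{id}_M)$ lies in $\Gamma$, because it fixes $h$ and the points of the nonempty set $\rD\cap\PP(M_\CC)$. By conjugation, for each $w\in\Gamma w_0$ there is a unique $\sigma_w\in\Gamma$ acting as $1$ on $w$ and as $-1$ on $w^\perp\subseteq V$. Its fixed locus for the affine action is the line
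$$R_w=\tfrac12c(\sigma_w)+\QQ w.$$
Since $\gamma\sigma_w\gamma^{-1}=\sigma_{\gamma w}$, we have $\gamma*R_w=R_{\gamma w}$.

\emph{Any two non-parallel lines meet.} Suppose that $w,w'\in\Gamma w_0$ span a plane $P$, and pick $x\in R_w$ and $x'\in R_{w'}$. Each $\gamma\in\Gamma_P$ preserves both lines, so
$$\gamma(x-x')-(x-x')=(\gamma*x-x)-(\gamma*x'-x')\in P.$$
Lemma \ref{plane} gives $x-x'\in\QQ w+\QQ w'$, which means that $R_w$ meets $R_{w'}$.

\emph{All the lines have a common point.} The orbit $\Gamma w_0$ contains three independent vectors, namely $w_0$ and $w_i=t_{e_i,w_0}(w_0)=w_0+(2g-2)e_i$ for $i=2,3$. Let $p$ be the point where $R_{w_0}$ meets $R_{w_2}$. If $w\notin\langle w_0,w_2\rangle$, then $R_w$ meets both of these lines but has at most one point in the affine plane that they span. Hence $p\in R_w$. In particular $p\in R_{w_3}$, so the same reasoning applies to $\langle w_0,w_3\rangle$ and $\langle w_2,w_3\rangle$. No $w\in\Gamma w_0$ lies in all three planes. Thus $p$ is the unique point common to all the lines $R_w$. As $\Gamma$ permutes the lines, it fixes $p$.
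\end{proof}

\section{Deligne-Beilinson classes on the universal K3 surface}\label{Sec4}

In this section, $B\subseteq\scF_g^\circ$ is any dense Zariski open subset and $X=\pi^{-1}(B)$. By resolution of singularities, we can fix a smooth projective compactification $\oX$ with simple normal crossing boundary such that $\pi$ extends to a morphism $\oX\to\oF_g$. We also fix $\ell\in\CH^1(X)$ restricting to the polarization on each fiber. A suitable rational multiple of any ample class will do, as the very general fiber has Picard number one.

\subsection{The third cohomology group}

\begin{proposition}\label{H3}
For every $u\in\rH^3(\oX,\CC)$ there are $x\in\rH^3(B,\CC)$ and $y\in\rH^1(B,\CC)$ such that
$$u|_X=\pi^*x+\clB(\ell)\cup\pi^*y.$$
\end{proposition}

\begin{proof}
We may work with rational coefficients and omit Tate twists. Let $\rD_B\subseteq\rD$ be the preimage of $B$. By Theorem \ref{torelli}, it is the complement of a proper closed analytic subset, and $\rD_B\to B$ is a connected Galois covering with group $\Gamma$. Its points are the marked fibers of $\pi$. Hence $R^2\pi_*\QQ=\QQ h\oplus\underline V$, where $\underline V$ is the local system attached to the $\Gamma$-module $V$.

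A K3 surface has no odd cohomology, so the Leray spectral sequence gives an exact sequence
$$\rH^3(B,\QQ)\xrightarrow{\ \pi^*\ }\rH^3(X,\QQ)\xrightarrow{\ \rho\ }\rH^1(B,R^2\pi_*\QQ)=\rH^1(B,\QQ)\oplus\rH^1(B,\underline V),$$
and $\rho(\clB(\ell)\cup\pi^*y)=(y,0)$. We must therefore show that the second component of $\rho(u|_X)$ is zero. In the inflation-restriction sequence
$$0\to\rH^1(\Gamma,V)\to\rH^1(B,\underline V)\to\mathrm{Hom}(\rH_1(\rD_B,\ZZ),V)$$
the first group vanishes by Proposition \ref{H1}. So it is enough to show that the pull-back of $\rho(u|_X)$ to $\rD_B$, which is a homomorphism $\varphi:\rH_1(\rD_B,\ZZ)\to\Lambda_\QQ$, is zero.

Since $\rD$ is simply connected, $\rH_1(\rD_B,\ZZ)$ is generated by meridians of the divisorial components of $\rD\setminus\rD_B$. Each meridian is a small circle $\mu$ about the origin of a holomorphic disc $\Delta\subseteq\rD$ with $\Delta\setminus\{0\}\subseteq\rD_B$. Take the component of $\Delta\times_{\oF_g}\oX$ that dominates $\Delta$ and resolve its singularities, which lie over $0$. This gives a family $Y\to\Delta$ as in Theorem \ref{invcycle}, together with a map $Y\to\oX$. Let $u_Y$ be the pull-back of $u$.

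Over $\Delta\setminus\{0\}$ the family $Y$ is the pull-back of $X$. It is marked, so its monodromy on $\rH^2(Y_t,\QQ)=\Lambda_\QQ$ is trivial. By Theorem \ref{invcycle}, every $v\in\Lambda_\QQ$ extends to a class $v_Y\in\rH^2(Y,\QQ)$. Let $Y_\mu\subseteq Y$ be the closed oriented $5$-manifold lying over $\mu$. The multiplicativity of the Leray spectral sequence of $Y_\mu\to\mu$ gives
$$(\varphi(\mu),v)=\pm\int_{Y_\mu}u_Y\cup v_Y.$$
The integral is zero by Stokes' theorem, because $Y_\mu$ bounds in $Y$. As $v$ is arbitrary, $\varphi(\mu)=0$.
\end{proof}

\subsection{Proof of the main theorem}
We can now describe the DB class of any homologically trivial cycle of codimension two on $X$.

\begin{theorem}\label{lift}
Let $\xi\in\CH^2(X)$ with $\clB(\xi)=0$. Then there are $\eta\in\CH^2(B)$ and $\beta\in\CH^1(B)$ such that
$$\clD(\xi)=\clD(\pi^*\eta+\ell\cdot\pi^*\beta).$$
\end{theorem}

\begin{proof}
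Extend $\xi$ to $\bar\xi$ as in Lemma \ref{extend}. By (D3), $\clD(\bar\xi)=\partial u$ for some $u\in\rH^3(\oX,\CC)$. Restricting to $X$ and applying Proposition \ref{H3} and (D3), we obtain
\begin{equation}\label{split}
\clD(\xi)=\pi^*a+\clD(\ell)\cdot\pi^*b,
\end{equation}
where $a=\partial x\in\rH^4_{\DB}(B,\QQ(2))$ and $b=\partial y\in\rH^2_{\DB}(B,\QQ(1))$.

It remains to see that $a$ and $b$ are cycle classes. Put $d=2g-2$, so that $\pi_*\ell=0$ and $\pi_*(\ell^2)=d\,[B]$. Multiply \eqref{split} by $\clD(\ell)$ and push forward. By (D1) and (D2), this gives
$$b=\clD(\beta),\qquad\text{where }\beta=\tfrac1d\,\pi_*(\ell\cdot\xi).$$
Now \eqref{split} reads $\pi^*a=\clD(\xi-\ell\cdot\pi^*\beta)$. Multiplying by $\clD(\ell^2)$ and pushing forward gives
\[
a=\clD(\eta),\qquad\text{where }\eta=\tfrac1d\,\pi_*\big(\ell^2\cdot(\xi-\ell\cdot\pi^*\beta)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
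Take $m$ and $B$ from Theorem \ref{betti}, and apply Theorem \ref{lift} to the restriction $\xi$ of $\alpha-mc_2(\cT_\pi)$ to $\pi^{-1}(B)$. Let $W\subseteq B$ be the complement of the supports of cycles representing $\eta$ and $\beta$. These supports have positive codimension, so $W$ is dense and open. Both $\eta$ and $\beta$ restrict to zero on $W$, and hence $\clD(\alpha-mc_2(\cT_\pi))$ restricts to zero on $\pi^{-1}(W)$.
\end{proof}

\end{document}
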